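\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Area}{\mathrm{Area}}

\begin{document}
\title[Sharp Bounds for Quasi-Minimal Fibrations]{Sharp Bounds for Quasi-Minimal Fibrations of Hyperbolic 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How nearly minimal the fibers of a hyperbolic surface bundle can be made is governed by the largest ratio $\tau$ of rotation angle to length among the closed geodesics in the fiber group. In each genus, the best bound on the mean curvature of the fibers is asymptotic to $\tau/\pi$, and the best quasi-area-minimizing constant is $(0.191\ldots)\tau$ up to a bounded error. One fibration achieves both.
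\end{abstract}
\maketitle

\section{Introduction}

\noindent
A closed orientable surface bundle $M$ with pseudo-Anosov monodromy carries a hyperbolic metric \cite{Thurston2}. It also carries a metric in which all the fibers are minimal \cite{Sullivan}. Hass, in work that began with Thurston, showed that these two structures can be far from compatible \cite{Hass}. In this article we measure how far, for every such bundle.

For a compact oriented surface $X\subset M$, let $\mathcal I_X$ be the infimal area of the surfaces homologous to $X$ rel boundary. Following \cite{Hass}, a surface is {\em $(\mu,\lambda)$-quasi-area-minimizing} when it satisfies both of the following.
\begin{enumerate}
\item[(H)] The average $H$ of its principal curvatures has $|H|\le\mu$.
\item[(A)] Each compact subsurface $X$ has $\Area(X)\le\lambda\,\mathcal I_X$.
\end{enumerate}
Given $\mu<1$, $\lambda\ge1$ and $g\ge2$, Hass found hyperbolic bundles of genus $g$ with no fibration by such surfaces. His proof uses (H) and (A) together, and needs $\mu<1$ so that horospheres are barriers.

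Let $F$ be a fiber of a closed orientable hyperbolic bundle $M$, and consider all smooth fibrations of $M$ with fiber isotopic to $F$. Write $\mu(M,F)$ for the infimum of those $\mu$ for which one of them satisfies (H) on every fiber. Define $\lambda(M,F)$ in the same way from (A). A nontrivial element of $\pi_1(M)$ has a complex length $\ell+i\theta$ with $|\theta|\le\pi$. We set
$$
\tau(M,F)=\max_{1\ne\gamma\in\pi_1(F)}\frac{|\theta(\gamma)|}{\ell(\gamma)},
\qquad
\kappa=\frac2\pi\Big(\frac{\sqrt5-1}2\Big)^{5/2}=0.191\ldots
$$
The maximum exists because the length spectrum is discrete, and it is attained at a primitive element.

\begin{theorem}\label{main}
There are an absolute constant $C_0$ and, for each $g\ge2$, a constant $C_g$ with the following property. Let $M$ be a closed orientable hyperbolic 3-manifold that fibers over the circle with fiber $F$ of genus $g$, and let $\tau=\tau(M,F)$.
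\begin{enumerate}
\item We have $\mu(M,F)\ge\tau/\pi-\tau^{1/3}-1$ and $\lambda(M,F)\ge\kappa\tau-C_0$.
\item There is a smooth fibration of $M$ whose fibers are isotopic to $F$ and are all $(\tau/\pi+C_g,\ \kappa\tau+C_g)$-quasi-area-minimizing.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{nonexistence} and~\ref{existence}. The first shows that either condition in Hass's theorem is already obstructed without the other, and for every value of its constant.

\begin{corollary}\label{either}
For all $\mu\ge0$, $\lambda\ge1$ and $g\ge2$ there is a hyperbolic bundle of genus $g$, every fibration of which has a fiber violating {\rm (H)} and a fiber violating {\rm (A)}.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{twists} to a separating curve. This gives null-homologous geodesics with $|\theta|/\ell$ arbitrarily large. A null-homologous geodesic lies in the fiber group of every fibration.
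\end{proof}

The second part shows that in a fixed genus there is no other obstruction. The next statement is immediate from the theorem.

\begin{corollary}
On any family of hyperbolic bundles of genus $g$, if one of $\mu(M,F)$, $\lambda(M,F)$, $\tau(M,F)$ is bounded then so are the others, and the bundles have $(\mu,\lambda)$-quasi-area-minimizing fibrations for one fixed pair $(\mu,\lambda)$. As $\tau\to\infty$ we have $\mu(M,F)\sim\tau/\pi$ and $\lambda(M,F)\sim\kappa\tau$.
\end{corollary}

The dependence on the genus cannot be removed.

\begin{theorem}\label{genus}
There are hyperbolic bundles of every large genus $g$ for which $\tau(M,F)$ is uniformly bounded, while $\mu(M,F)$ and $\lambda(M,F)$ grow at least linearly in $g$.
\end{theorem}

The lower bounds compare the area of a fiber inside a tube with the area of the boundary of the tube. This idea is due to Hass and Thurston \cite{Hass}. Huang and Wang \cite{HW} brought in the complex length and the helicoid of pitch $\theta/\ell$. They excluded minimal fibrations when $\ell$ is below a constant depending on $g$ and $|\theta|/\sqrt\ell>(3\pi^2)^{1/4}$. Farre and Vargas Pallete \cite{FV} showed that least area fibers avoid a sufficiently short geodesic under any fixed positive lower bound on $\theta^2/\ell$. Minimal foliations of a special kind were ruled out by Wolf and Wu \cite{WW}. We replace the maximum principle by a linking argument, which finds a fiber of large area with no curvature assumption. Our use of the unit normal field, and of closed forms built from closed transversals, follows Sullivan \cite{Sullivan} and Harvey and Lawson \cite{HL}.

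Most of the paper concerns the upper bound. Curvature bounds for a single surface were studied by Breslin \cite{Breslin}, but here a whole fibration must be controlled. We sweep out the tubes by explicit annuli, and cut the rest of $M$ into blocks of finitely many shapes. The blocks resemble those in the model of Minsky and Brock--Canary--Minsky \cite{BCM}. We construct them directly, since they must be invariant under the monodromy.

\section{Surfaces in tubes}\label{tubes}

Let $\gamma$ be an isometry of $\HH^3$ with complex length $\ell+i\theta$, where $|\theta|\le\pi$. The solid torus $V=\HH^3/\langle\gamma\rangle$ has metric $dr^2+\sinh^2r\,d\vartheta^2+\cosh^2r\,dz^2$. The tube $N_r$ of radius $r$ about its core, and the torus $T_r=\partial N_r$, satisfy
$$
\mathrm{Vol}(N_r)=\pi\ell\sinh^2r,\qquad \Area(T_r)=2\pi\ell\sinh r\cosh r .
$$

\begin{lemma}\label{linking}
Suppose that $\gamma$ lies in the fiber group of a fibration $M\to S^1$, and let $u:V\to\RR$ be a lift of the fibration. Some level set of $u$ meets every torus $T_r$ transverse to it in at least two curves that are essential in $T_r$.
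\end{lemma}
\begin{proof}
Let $B_\pm$ be the set of $t$ such that, for some $r$, the set $\{\pm(u-t)>0\}\cap T_r$ contains both a meridian and a loop homotopic in $V$ to $\gamma$. The sets $B_\pm$ are open and nonempty.

Suppose that $t$ lies in both. Then there are a loop $\gamma'\subset T_r$ homotopic to $\gamma$ and a meridian of $T_{r'}$, with $r\le r'$, on opposite sides of $\{u=t\}$. These loops are disjoint, so $r<r'$. Each side of $\{u=t\}$ has simply connected preimage in $\HH^3$, so the meridian bounds a singular disk on its own side. This is impossible, since it links $\gamma'$.

As $\RR$ is connected, some $t$ lies in neither set. If $\{u=t\}$ met $T_r$ transversely with no essential curve, the complement of the disks bounded by the intersection curves would put $t$ in $B_+$ or $B_-$. The number of essential curves is even, because the intersection bounds a subsurface of $T_r$.
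\end{proof}

We now construct an efficient way for surfaces to cross a tube. After a reflection we can assume that $\sigma=\theta/\ell\ge0$. Put $\psi=\vartheta-\sigma z\in\RR/2\pi\ZZ$. The curves on which $r$ and $\psi$ are constant are the closed orbits of a screw motion. We call them {\em helices}, and call a union of helices {\em invariant}. A surface on which $\psi$ is constant is a {\em wall}. Let
$$
S=\sinh r\cosh r,\qquad L=\sqrt{\cosh^2r+\sigma^2\sinh^2r},\qquad W=S/L .
$$
A helix has length $\ell L$. The space of helices is a plane with metric $dr^2+W^2d\psi^2$, and we identify invariant surfaces with curves in this plane. Invariant surfaces with unit normal field $\sin\alpha\,e_r+\cos\alpha\,e_\psi$ have mean curvature given by the divergence
\begin{equation}\label{div}
2H=\frac{S'}{S}\sin\alpha+\partial_r\sin\alpha+\frac1W\,\partial_\psi\cos\alpha .
\end{equation}
In particular walls are minimal.

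Fix $R\ge1$ and $\delta>0$. In this section $c$ and $C$ are positive constants depending only on $\delta$. With $y=-\int_r^R dr/W$, the metric on the plane is $W^2(dy^2+d\psi^2)$. Since $W\le\sinh r$, the radius $r$ has an absolute positive lower bound on $\{y\ge-6\}$. From $0\le L'/L\le\coth r$ we get $\tanh r\le W'/W\le2\coth 2r$. Since $d(1/W)/dy=-W'/W$, it follows that
\begin{equation}\label{W}
c|y|\le \frac1W\le\frac1{W(R)}+C|y|\qquad(-6\le y\le0).
\end{equation}

For an arc $I=[a,b]$ of the $\psi$-circle with length $m\le\pi$, define
$$
\Omega_I=\big\{\psi\in I,\ \ -m-\sqrt{(\psi-a)(b-\psi)}\le y\le0\big\}.
$$
These regions increase with $I$. The frontier $\Gamma_I$ of $\Omega_I$ in $N_R$ consists of two walls joined by a semicircle in the $(\psi,y)$-plane.

Let $I^-$ and $I^+$ be disjoint closed arcs with lengths between $\delta/W(R)$ and $\pi/2$. We call $\Omega_{I^\pm}$ the {\em notches}, and write $U$ for the closure of their complement in $N_R$. The boundary of the solid torus $U$ consists of a {\em bottom} $\Gamma_{I^-}$, a {\em top} $\Gamma_{I^+}$, and two {\em sides} in $T_R$.

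A {\em sweep} is a $C^1$-continuous family of uniformly $C^{1,1}$ embedded separating surfaces whose lower sides are nondecreasing. The surfaces may touch. Where they do so they are tangent, so their upward unit normals form a continuous vector field $\nu$.

\begin{lemma}\label{sweep}
Let $I_t$ be a continuous nondecreasing family of arcs running from $I^-$ to the closed complement of $I^+$. After a pause is inserted in the parameter, there is a sweep of $U$ from bottom to top by invariant annuli that are walls near $T_R$, have boundary $\partial I_t$, and satisfy $|H|\le\sigma/\pi+C$. On $\{y\ge-\pi\}$ their principal curvatures are at most $C$ in absolute value.
\end{lemma}
\begin{proof}
While $I_t$ is shorter than $\pi$ we use $\Gamma_{I_t}$. We pause when its length first reaches $\pi$, and afterwards use $\Gamma_I$ for the complementary arc $I$. On the semicircle of $\Gamma_I$ we can take $\cos\alpha=(a+b-2\psi)/m$ in \eqref{div}. Since $mW(R)\ge\delta$ and $|y|\le3m/2$, \eqref{W} gives $1/(mW)\le C$. So $|H|\le C$. The second fundamental form of an invariant surface, evaluated on the direction of the helices and any unit vector, is bounded when $r$ is bounded below. Hence the principal curvatures are bounded too.

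During the pause we must pass from $\Gamma_{[0,\pi]}$ to $\Gamma_{[-\pi,0]}$, after a rotation. By the symmetry $\psi\mapsto-\psi$ it is enough to reach the diameter $\{\sin\psi=0\}$. On the half-disk $0\le\psi\le\pi$ define $\alpha\in[0,\pi]$ by
$$
\cos\alpha=(1-\beta)\cos\psi+\beta\Big(1-\frac{2\psi}\pi\Big),\qquad \beta=1-k(y)\frac{\cosh r}{L},
$$
where $k$ is a fixed cutoff function, equal to $1$ for $y\le-6$ and to $0$ for $y\ge-5$. For $\psi\le\pi/2$, the quantity $e=\cos\psi-1+2\psi/\pi$ lies in $[0,2\psi/\pi]$, and $\partial_\beta\sin\alpha=e\cot\alpha\le e\cot\psi$. By symmetry we have for all $\psi$
\begin{equation}\label{alpha}
0\le\partial_\beta\sin\alpha\le\frac2\pi,\qquad \sin\psi\le\sin\alpha\le\sin\psi+\frac{2\beta}\pi .
\end{equation}

The curves orthogonal to this normal field solve $dy/d\psi=-\cot\alpha$. They are graphs over $(0,\pi)$, with $y$ least at $\pi/2$, and one of them is the semicircle of $\Gamma_{[0,\pi]}$. Those with smaller $y$ end tangentially on the diameter, and we continue them along it out to $T_R$. The normal field is continuous on the closed half-disk, including the origin, where $\beta=0$. So these curves move $C^1$-continuously from $\Gamma_{[0,\pi]}$ to the diameter.

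On $\{y\ge-6\}$ each term of \eqref{div} is bounded by $C$, by \eqref{W} and \eqref{alpha}. On $\{y\le-6\}$,
$$
2H=\frac{S'}S\sin\alpha+\beta'\,\partial_\beta\sin\alpha-\frac{\cosh r}S\sin\psi-\frac2\pi\,\frac{L-\cosh r}S .
$$
Here $\beta=1-(1+\sigma^2\tanh^2r)^{-1/2}$, so $0\le\beta'\le\sigma/2$. From $S'\ge\cosh r$ and $L-\cosh r\le\sigma\sinh r$ we obtain $2H\ge-2\sigma/\pi$. From \eqref{alpha} and $(S'-1)/S\le2$ we obtain
$$
2H\le\frac{S'-\cosh r}S+\frac{2\beta}\pi\,\frac{S'-L}S+\frac{2\beta'}\pi\le4+\frac\sigma\pi .
$$
This proves the bound on $H$. It also bounds the curvature of the curves in terms of $\sigma$ and $\delta$, so they form a sweep.
\end{proof}

The constant $\kappa$ enters through the identity
\begin{equation}\label{kappa}
\kappa=\frac2\pi\max_{r>0}\frac{\cosh r-1}{\sinh r\cosh r},
\end{equation}
where the maximum occurs at $\cosh r=(1+\sqrt5)/2$. For a 2-form $\omega$, we write $\omega(\nu^\perp)$ for its value on a positive orthonormal basis of the plane orthogonal to $\nu$.

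\begin{lemma}\label{form}
For the sweep of Lemma~\ref{sweep} there is a closed $L^\infty$ 2-form $\omega$, supported in $N_{R+1}$, such that $\omega(\nu^\perp)\ge1$ and $|\omega|\le\kappa\sigma+C$ almost everywhere in $U$, and $|\omega|\le C$ outside $U$.
\end{lemma}
\begin{proof}
Let $\xi$ be the 1-form that equals $dz$ along the helices and vanishes orthogonally to them. For an invariant Lipschitz function $w$, the form $\omega=dw\wedge\xi$ is closed, because $dw\wedge d\xi$ is pulled back from a plane. Measure gradients $\nabla$ and arclength $s$ in the flat metric $dy^2+d\psi^2$. Then $|\omega|=|\nabla w|/S$. Orient the curves of the sweep to run from the initial point of $I_t$ to its final point. Up to an overall sign, $\omega(\nu^\perp)=S^{-1}dw/ds$.

We take $w=\Phi\eta$ on $N_R$, where
$$
\Phi(r)=\rho+K\min(S,L),\qquad \rho=\int_0^rL\,dr\le\sinh r+\sigma(\cosh r-1)\le 2L,
$$
and $K$ is a constant to be chosen. On each curve of the sweep, $\eta$ is $-1$ on the first wall, $+1$ on the second, and affine in $\psi$ in between. On each notch we extend $\eta$ by the same affine function as on its frontier. Distinct curves touch only along corresponding walls, so $\eta$ is well defined and continuous away from the origin. In the region swept during the pause $|\nabla\eta|=2/\pi$, and in a notch $|\nabla\eta|=2/m$.

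In the region swept by the semicircles, use $m$ as the parameter and put $p=\psi-a$, $q=b-\psi$. Their $m$-derivatives satisfy $\dot p,\dot q\ge0$. From $\eta=\pm(p-q)/m$ and $y=-m-\sqrt{pq}$ we find
$$
|\dot\eta|\le\frac{2(q\dot p+p\dot q)}{m^2},\qquad |\dot y|=1+\frac{q\dot p+p\dot q}{2\sqrt{pq}} .
$$
Thus $|\partial_y\eta|\le4\sqrt{pq}/m^2\le2/m$. Along a semicircle $|dy/d\psi|\le m/(2\sqrt{pq})$, so $|\partial_\psi\eta|\le4/m$. Hence $|\nabla\eta|\le5/m$ in this region. Elsewhere $\eta=\pm1$. So $w$ is Lipschitz.

On the curved part of any curve of the sweep we have $y\le-m$, where $m=\pi$ during the pause. So $1/W\ge cm$ there, by \eqref{W} and the monotonicity of $W$. Choose $K$ so that $\Phi/S\ge K\min(1,1/W)\ge m$ on these parts. On them we also have $|\cos\alpha|\ge|\eta|\ge1-\sin\alpha$, and $\eta$ has the sign of $dy/ds$. Since $d\Phi/dy\ge S$,
$$
\frac1S\frac{dw}{ds}\ge|\eta\cos\alpha|+\frac{2\Phi}{mS}\sin\alpha\ge(1-\sin\alpha)^2+2\sin\alpha\ge1 .
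$$
On the walls $dw/ds=d\Phi/dy\ge S$ as well.

Where $S\le L$ we have $S'\le1+2S\le3L$. Where $L\le S$ we have $\sinh r\ge1$, and so $L'\le2L$. Therefore $\Phi'\le CL$, and
$$
|\omega|\le C+|\nabla\eta|\,\Phi/S .
$$
In the region of the pause this is at most $C+2\rho/(\pi S)\le\kappa\sigma+C$, by \eqref{kappa}. On the semicircles and the notches, $\Phi/S\le C/W\le Cm$, and so $|\omega|\le C$. Finally let $w=(R+1-r)\,w(R,\psi)$ for $R\le r\le R+1$. Here too $|\omega|\le C$, since $\Phi(R)\le CL(R)$.
\end{proof}

\section{Bundles with short geodesics}

We first compute the complex lengths in the Dehn twist examples used in \cite{Hass}.

\begin{lemma}\label{twists}
Let $\phi$ be a pseudo-Anosov map of $F$, let $T$ be the Dehn twist about an essential simple closed curve, and let $M_j$ be the bundle with monodromy $T^j\phi$. For large $j$, $M_j$ is hyperbolic and the curve is isotopic to a geodesic $\gamma_j$ with
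$$
|\theta_j|=2\pi/j+O(j^{-2}),\qquad \ell_j\sim2\pi h/j^2,
$$
for some $h>0$. A fiber containing $\gamma_j$ gives it the same framing as the helices. The lengths of all other primitive closed geodesics have a positive lower bound.
\end{lemma}
\begin{proof}
The complement of the curve in the mapping torus of $\phi$ is hyperbolic \cite{LM}. Let $m$ be its meridian and $l$ the longitude lying in the fiber. Then $M_j$ is the filling along $m+jl$, for suitable orientations. Thurston's Dehn Surgery Theorem \cite{Thurston} gives the hyperbolicity, the geodesic $\gamma_j$ and the last assertion. It also gives tori $T_{R_j}$ around $\gamma_j$, with $R_j\to\infty$, that converge to a horotorus. On them the complex ratios $\zeta_j=m/l$ converge to some $\zeta\notin\RR$.

In orthonormal coordinates on $T_{R_j}$, the curve $m+jl$ is $(2\pi\sinh R_j,0)$. The curve $l$ is $(\Theta_j\sinh R_j,\pm\ell_j\cosh R_j)$, where $\Theta_j\equiv\pm\theta_j$ mod $2\pi$. Hence
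$$
\Theta_j\pm i\ell_j\coth R_j=2\pi/(j+\zeta_j).
$$
So $\Theta_j\to0$, the curve $l$ is homotopic to a helix, and the estimates hold with $h=|\mathrm{Im}\,\zeta|$.
\end{proof}

Now let $M$ be any closed orientable hyperbolic bundle with fiber $F$ of genus $g$. Let $\tilde M\cong F\times\RR$ be its infinite cyclic cover, and $\phi$ the upward deck transformation. From here on, constants depend only on $g$. We use two known results.

First, every point of $\tilde M$ is in the image of a 1-Lipschitz homotopy equivalence $f:F\to\tilde M$, for some hyperbolic metric on $F$. Indeed Canary's Filling Theorem \cite{Canary} gives a simplicial hyperbolic surface through every point far out in an end, and so, using $\phi$, through every point. Its metric is dominated by the conformal hyperbolic metric \cite{Ahlfors}.

Second, Otal \cite{Otal} showed that there is an $\epsilon>0$ such that any finite set of primitive closed geodesics of $\tilde M$ shorter than $\epsilon$ is unlinked. This means that they are simple curves on distinct levels of some product structure $F\times\RR$.

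Fix $\epsilon_0$ with $100\epsilon_0$ below the Margulis constants of dimensions two and three. A primitive closed geodesic is {\em short} if its length is less than $\epsilon$, where $\epsilon<\epsilon_0$ is small enough for Otal's theorem and for the next lemma.

\begin{lemma}\label{thick}
Each short geodesic of $M$ lies in $\pi_1(F)$. It is the core of a tube $N_R$, with $R\ge1$, whose boundary helices have length $2\epsilon_0$. The larger tubes $N_{R+1}$ are embedded and disjoint. Let $M_0$ be the complement of the interiors of the tubes $N_R$, with preimage $\tilde M_0\subset\tilde M$.
\begin{enumerate}
\item The injectivity radius of $M$ is bounded below on $M_0$.
\item Each interior point of $\tilde M_0$ is in the image of a map $F'\to\tilde M_0$ that takes boundary curves to helices of $\partial\tilde M_0$ and represents $[F]\in H_2(\tilde M_0,\partial\tilde M_0)$. Here $\chi(F')=2-2g$, and each component has negative Euler characteristic and an image of bounded area and diameter.
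\item An embedded surface in $\tilde M$ that is isotopic to $F$ and contains a short geodesic gives it the same framing as the helices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f:F\to\tilde M$ be a 1-Lipschitz homotopy equivalence. A closed geodesic of $F$ shorter than $\epsilon_0$ has an open {\em collar} bounded by equidistant curves of length $\epsilon_0$. A point outside the collars is the base of two noncommuting loops of length less than a constant $b>1$. So its image has depth at most $b$ in any Margulis tube of $M$.

For small $\epsilon$, the Margulis tube of a short geodesic $\gamma$ has radius $R^*\ge b+1$ \cite{Meyerhoff}. A point mapped to depth greater than $b$ lies in a collar, and the collar curve through it is mapped into the Margulis tube. Taking $f$ to meet a lift of $\gamma$, we see that a power of $\gamma$ is a simple curve in $F$. Hence $\gamma\in\pi_1(F)$, and the collar curve is $\gamma^{\pm1}$.

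The displacement $\Delta$ of $\gamma$ at radius $r$ satisfies
$$
\sinh^2(\Delta/2)=\sinh^2(\ell/2)\cosh^2r+\sin^2(\theta/2)\sinh^2r\ge(\ell L/\pi)^2 .
$$
So $\Delta\le\epsilon_0$ implies $\ell L<2\epsilon_0$. If $R$ is defined by $\ell L(R)=2\epsilon_0$, then the closed collar is mapped into $N_R$. Its boundary has depth at most $b$, so $R\ge R^*-b$. Also $R+2\le R^*$, since $\ell L(R+2)<20\epsilon_0$. This proves the first assertions and (1).

For (2), take $f$ through the given point, and let $F'$ be the complement of those collars whose cores are homotopic to short geodesics. The components of $F'$ contain no closed geodesic shorter than $\epsilon$, so they have bounded diameter. Inside a tube, $f(F')$ lies in $\{r\ge\max(1,R-b)\}$, and we project it radially to $T_R$ with bounded Lipschitz constant. Along a boundary curve $\vartheta$ changes by at most $\epsilon_0/\sinh1<\pi$. So this curve is homotopic in $T_R$ to a helix, by a homotopy of bounded area and diameter.

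For (3), take $f$ through $\gamma$. Lift $f$ and the embedded surface to proper maps of an open annulus into $V=\HH^3/\langle\gamma\rangle$. They are joined by a homotopy with tracks of bounded length. So the two images of a core circle far out in the annulus are homotopic in $V\setminus\gamma$. For the embedded surface this circle gives the framing. The lift of $f$ meets $\gamma$ only in the collar, so for $f$ the circle is homotopic in $V\setminus\gamma$ to a boundary curve of the collar, and thus to a helix.
\end{proof}

\section{Non-existence of quasi-area-minimizing fibrations}\label{nonexistence}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $\gamma\in\pi_1(F)$ be primitive with $|\theta|/\ell=\tau$. Given a fibration, let $\Sigma\subset V$ be the level set found in Lemma~\ref{linking}. It is an open annulus. An essential curve of $\Sigma\cap T_r$ is simple in this annulus, so it is either a meridian or homotopic to $\gamma^{\pm1}$. Along it $\vartheta$ changes by $\pm2\pi$ or by $\pm\theta+2\pi k$, and so its length is at least $|\theta|\sinh r$. By Sard's theorem and the co-area formula, $X=\Sigma\cap N_r$ satisfies
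\begin{equation}\label{area}
\Area(X)\ge2|\theta|(\cosh r-1).
\end{equation}

Suppose that the fibers satisfy (H). Their unit normal field $\nu$ has $|\mathrm{div}\,\nu|\le2\mu$. Applying the divergence theorem on the two sides of $X$ in $N_r$ and adding gives
$$
2\Area(X)\le\Area(T_r)+2\mu\,\mathrm{Vol}(N_r).
$$
With \eqref{area} this yields, for almost every $r$ and hence for every $r$,
$$
\mu\ge\frac{\tau}{\pi\cosh^2(r/2)}-\coth r\ge\frac\tau\pi\Big(1-\frac{r^2}4\Big)-\frac1r-1 .
$$
Taking $r=2\tau^{-1/3}$ gives the first bound.

Suppose instead that the fibers satisfy (A). Since $\ell\le\pi/\tau$, there is an absolute constant $\tau_0$ such that $N_2$ embeds in $M$ when $\tau\ge\tau_0$ \cite{Meyerhoff}. For almost every $r<2$, $X$ is then a subsurface of a fiber. It is homologous rel boundary to the part of $T_r$ on either side of $\Sigma$, so $\mathcal I_X\le\pi\ell\sinh r\cosh r$. Now \eqref{area} and \eqref{kappa} give $\lambda\ge\kappa\tau$. We take $C_0=\kappa\tau_0$.
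\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
In Lemma~\ref{twists}, take $F$ of genus two, a nonseparating curve, and a pseudo-Anosov map acting trivially on homology \cite{Thurston3}. A homomorphism $H_1(F)\to\ZZ/j$ sending the curve to $1$ is invariant under $T^j\phi$, so it extends to $\pi_1(M_j)$. The associated cover is a bundle of genus $j+1$. In it the preimage of $\gamma_j$ is a single geodesic $\gamma$, of length $j\ell_j\sim2\pi h/j$. Its rotation angle is $j\theta_j$, which is $O(1/j)$ mod $2\pi$. So $\tau$ is bounded for these covers.

Embed $V=\HH^3/\langle\gamma\rangle$ in $\RR^3$ as an unknotted solid torus. The linking number of a core curve of a level annulus $\Sigma$ with its normal push-off is unchanged by isotopy of the fiber. If the core curve is a component of a transverse intersection $\Sigma\cap T_r$, then this number determines its slope on $T_r$. By Lemma~\ref{twists}, $\vartheta$ therefore changes by $\pm j\theta_j$ along such a curve, and $|j\theta_j|>\pi$. So \eqref{area} holds with $\pi$ in place of $|\theta|$. Both lower bounds follow with $\pi/(j\ell_j)\sim j/2h$ in place of $\tau$.
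\end{proof}

\section{Cutting the thick part}\label{cutting}

As $M$ ranges over all bundles of genus $g$, the manifolds $M_0$ and $\tilde M_0$ have uniformly bounded geometry. So do the helices and walls near their boundaries. Thus every pointed sequence of them has a smoothly convergent subsequence.

We consider families of configurations, each a finite union of compact submanifolds of one of these manifolds. A family is {\em bounded} if the number of components is bounded, and every sequence has a subsequence that converges smoothly to a diffeomorphic configuration, in geometric limits based at the components. In particular, disjoint parts stay a definite distance apart. By compactness a bounded family has finitely many {\em models}: a neighborhood of each member is identified with a neighborhood of one of finitely many fixed configurations. The identification preserves helices and walls near the boundary, and it and its inverse have uniformly bounded derivatives. A construction performed once in each model produces a bounded family.

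In the same way, a set covered by boundedly many unit balls lies well inside a bounded 3-dimensional submanifold, and two bounded surfaces can be slightly perturbed to a bounded transverse configuration. In both cases one makes a choice in each limit, uses it for all nearby members, and passes to a finite subcover.

In this section a {\em surface} is compact, oriented and properly embedded, and consists of walls near its boundary. It has no disk components, since helices are essential. A sphere, torus or annulus component is null-homologous rel boundary. Indeed an annulus has both ends on the same tube, with opposite orientations, so it closes up to a torus, and tori are null-homologous in $M$ and $\tilde M$.

A {\em piece} is a connected surface with $\chi<0$. A {\em cut} is a disjoint union of pieces in $\tilde M_0$ that represents $[F]$ and has $\chi=2-2g$. It has at most $2g-2$ pieces.

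\begin{lemma}\label{cuts}
\begin{enumerate}
\item A surface in $\tilde M_0$ that represents $[F]$ and has no sphere components has $\chi\le2-2g$.
\item A cut has zero or two boundary curves on each tube. Joining these by annuli in the tubes gives a surface isotopic to $F$. The cut divides $\tilde M_0$ into a connected lower side and a connected upper side.
\item A disjoint union of pieces that represents $n[F]$ and has $\chi=n(2-2g)$ is a union of $n$ cuts with nested lower sides.
\end{enumerate}
\end{lemma}
\begin{proof}
The signed number of boundary helices on each tube is zero. So the surface in (1) can be closed up by disjoint annuli in the tubes. The result is homologous to $F$ in $\tilde M$ and has no spheres. One component maps to $F$ with nonzero degree, and so has genus at least $g$. This proves (1).

For a cut, the closed surface must be connected, of genus $g$ and of degree one. Its inclusion is then a homotopy equivalence, and it is isotopic to $F$ \cite{Waldhausen}. Two of its annuli in the same tube would be parallel in it, and the annulus between them would contain a piece, which is impossible. Each side of the closed surface meets the boundary of each tube in a connected set, and (2) follows.

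In (3), the algebraic intersection number with paths from the negative end is an integer function on the complement, equal to $n$ near the positive end. For $1\le k\le n$, the pieces across which it jumps from $k-1$ to $k$ together represent $[F]$. By (1) they form a cut, and there are no other pieces.
\end{proof}

\begin{lemma}\label{standard}
There are a constant $d$ and a bounded family of cuts, called {\em standard}, whose pieces have diameter at most $d$ and come within distance $d$ of every point of every $\tilde M_0$. Each $\tilde M_0$ also contains a cut $\Sigma_0$ lying strictly below $\phi\Sigma_0$, such that the surfaces $\Sigma_0\cup\phi\Sigma_0$ form a bounded family.
\end{lemma}
\begin{proof}
Take a map of $F'$ as in Lemma~\ref{thick}(2). Enclose its image in a bounded 3-dimensional submanifold $X$, possibly disconnected. Enclose its boundary curves in a bounded union $A$ of invariant annuli in $X\cap\partial\tilde M_0$.

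Gabai showed that in a compact oriented 3-manifold, a homology class represented by a map of a closed surface is represented by an embedded surface with no larger $\chi_-$ \cite[Corollary 6.18]{Gabai}. Here $\chi_-$ is the sum of $\max(0,-\chi)$ over the components. Apply this to the double of $F'$ in the double of $X$ along $A$. Compress the embedded surface along innermost disks of $A$, until it meets $A$ only in core curves. Neither half then has a disk component, so one half has $\chi_-\le-\chi(F')$. After a reflection if necessary, this half represents $[F']\in H_2(X,A)$. We carry this out in each component of $X$ separately.

There are finitely many models for $(X,A)$. By the area bound, only finitely many classes $[F']$ occur in each. So the embedded surfaces can be taken from a bounded family. Discard their spheres, tori and annuli. By Lemma~\ref{cuts}(1) what remains is a cut, and $\chi_-$ has not dropped in any component of $X$. Hence each component of $X$ that meets the image of $F'$ contains a piece. This gives the standard cuts.

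The same argument, applied to the projection of $F'$ to $M_0$, gives a bounded union of pieces in $M_0$ that is dual to the fibration and has $\chi\ge2-2g$. Its preimage in $\tilde M_0$ is the jump set of an integer function that increases by one under $\phi$. The pieces where this function jumps from $0$ to $1$ form $\Sigma_0$.
\end{proof}

A {\em gap} is a pair of cuts $\Sigma,\Sigma'$, any two of whose pieces are equal or disjoint, such that the lower side of $\Sigma$ is contained in that of $\Sigma'$. Its {\em region} $Q$ is the compact submanifold between them. The frontier of $Q$ in $\tilde M_0$ consists of the unshared pieces. A family of gaps is bounded if the surfaces $\Sigma\cup\Sigma'$ are. Our aim is to subdivide the gap $(\Sigma_0,\phi\Sigma_0)$ so that the regions are bounded too.

A piece is {\em $D$-deep} in a gap if it lies in $Q$ at distance greater than $D$ from the frontier. For a standard cut $G$, let $G_D$ be the union of its $D$-deep pieces.

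\begin{lemma}\label{median}
Fix $D$ and a bounded family of gaps. Let $(\Sigma,\Sigma')$ belong to the family, and let $G$ be a standard cut with $G_D=G_{D+d+2}$. Then there is a surface $Y\subset Q$, disjoint from the frontier and within distance $D+d+1$ of it, such that $G_D\cup Y\cup(\Sigma\cap\Sigma')$ is a cut. The surfaces $\Sigma\cup\Sigma'\cup Y$ form a bounded family.
\end{lemma}
\begin{proof}
Push the unshared pieces of $\Sigma$ and $\Sigma'$ slightly into $Q$, obtaining cuts $\Sigma_-$ and $\Sigma_+$. Perturb $G$ near these to get a bounded transverse configuration with disjoint boundary curves. Pieces are $\pi_1$-injective by Lemma~\ref{cuts}(2), so a null-homotopic intersection curve bounds a disk in both of the pieces that contain it. Remove all such curves by surgering $G$ along innermost disks of $\Sigma_-\cup\Sigma_+$ and discarding spheres. Then $G$ is still a cut, and $G_D$ is unchanged. Now split each shared piece into two very close parallel copies, between which $G$ runs vertically.

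Consider the function that counts how many of $G,\Sigma_-,\Sigma_+$ lie below a point. It jumps across three surfaces, each representing $[F]$, which together form the oriented cut-and-paste of the three cuts. All intersection curves are essential, so no spheres arise. The Euler characteristics add up to $3(2-2g)$, so each is $2-2g$ by Lemma~\ref{cuts}(1).

The middle surface lies between $\Sigma_-$ and $\Sigma_+$. It contains $G_D$, and one parallel copy of each shared piece. Let $Y$ be the rest of it, with tori and annuli discarded. Every piece of the original $G\setminus G_D$ that meets $Q$ lies within $D+d$ of the frontier, so $Y$ lies where stated. Each step can be performed in a model of the transverse configuration, which gives boundedness.
\end{proof}

\begin{lemma}\label{chain}
In a bounded family of gaps, each gap can be subdivided into finitely many consecutive gaps in such a way that the new gaps, together with their regions, form a bounded family.
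\end{lemma}
\begin{proof}
Suppose that for some $D$, and for every gap in the family, each $G_D$ has at most $k$ pieces. This is always true with $k=2g-2$, and we use induction on $k$. If $k=0$, then $Q$ lies within $D+2d$ of its frontier by Lemma~\ref{standard}, and so the regions are already bounded.

Let $k\ge1$ and $D'=D+d+2$. Call $P$ a {\em full part} of a gap if it has $k$ pieces and equals $G_{D'}$ for a standard cut $G$. Then $G_D=G_{D'}$, and Lemma~\ref{median} applies. The {\em type} of $P$ is the pair $([P],\chi(P))$, with $[P]\in H_2(\tilde M_0,\partial\tilde M_0)$. We have
$$
[P]=[F]-[\Sigma\cap\Sigma']-[Y].
$$
For a given gap, the surfaces $Y$ belong to a bounded family and lie in a fixed region of bounded size. So each gap has at most $n$ types, with $n$ uniform over the family.

In each gap that has a full part, choose a type. Let $P_1,\dots,P_m$ be a maximal collection of full parts of this type at mutual distances at least $1$. Let $Y$ be the surface that Lemma~\ref{median} provides for $P_1$. It has distance at least $1$ from every $P_i$. The union of all the $P_i$ with $m$ parallel copies of $Y\cup(\Sigma\cap\Sigma')$ represents $m[F]$ and has $\chi=m(2-2g)$. By Lemma~\ref{cuts}(3) it splits into $m$ nested cuts. Now let the parallel copies coincide. The new cuts miss the open lower side of $\Sigma$ and the open upper side of $\Sigma'$, which are connected, so they lie between $\Sigma$ and $\Sigma'$. Thus they subdivide the gap. The new gaps form a bounded family, since each involves at most $4g-4$ pieces, taken from $\Sigma\cup\Sigma'\cup Y$ and from the separated surfaces $P_i$.

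A piece that is $D'$-deep in a new gap is $D'$-deep in the old one. It is also at distance greater than $D'$ from each $P_i$, since the $P_i$ miss the interior of the new region. So in a new gap each $G_{D'}$ has at most $k$ pieces. If it has $k$, it is a full part of the old gap, and by maximality it is not of the chosen type.

We repeat this step on the new family, with $D'$ in place of $D$. Each repetition removes a type and introduces none. After $n$ repetitions we have a bounded family for which the hypothesis holds with $k-1$ and some larger $D$.
\end{proof}

\section{Existence of quasi-area-minimizing fibrations}\label{existence}

We first show that it is enough to construct a sweep.

\begin{lemma}\label{smooth}
Let $F_t$, $t\in\RR$, be a sweep of $\tilde M$ by surfaces isotopic to $F$, with $F_{t+1}=\phi F_t$ and with $|H|\le\mu$ almost everywhere on each surface. For every $\varepsilon>0$ there is a smooth fibration of $M$ with $|H|\le\mu+\varepsilon$, each of whose lifted fibers is $\varepsilon$-close in $C^1$ to some $F_t$.
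\end{lemma}
\begin{proof}
Choose a smooth vector field on $M$ having positive inner product with $\nu$. A flow line in $\tilde M$ crosses each $F_t$ at most once. It cannot accumulate at a point, since it would then repeatedly cross a surface through that point. So it crosses each $F_t$ exactly once. In flow coordinates $F\times\RR$, the surface $F_t$ is the graph of a function $h_t$ that is nondecreasing in $t$, and $\phi$ acts by translations from one flow line to another.

Choose $n$ with $h_{t+n}>h_t$ for all $t$. Convolve $h_t$ in $t$ with a smooth compactly supported probability density that is positive on $[-n,n]$ and has nearly all its mass near $0$. The result is equivariant, has positive $t$-derivative, and is $C^1$-close to $h_t$. Mean curvature is affine in the second derivatives, with coefficients continuous in the 1-jet, and the second derivatives of the $h_t$ are uniformly bounded. So the new graphs have $|H|\le\mu+\varepsilon/2$. They are the fibers of a $C^{1,1}$ submersion $M\to S^1$. For the same reason, mollifying this submersion raises the bound on $|H|$ by an arbitrarily small amount.
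\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Apply Lemma~\ref{chain} to the gaps $(\Sigma_0,\phi\Sigma_0)$, and translate by the powers of $\phi$. We get a $\phi$-invariant chain of cuts $\Sigma_i$, $i\in\ZZ$, whose gaps and regions $Q_i$ belong to a bounded family depending only on $g$.

On the boundary of a tube in $\tilde M$, the part below $\Sigma_i$ is empty, an invariant annulus, or the whole torus, and it increases with $i$. Let $I^-$ be the middle quarter of the arc of helices in the first $Q_i$ that meets the torus. Let $I^+$ be the middle quarter of the arc in the last one. If a single $Q_i$ contains the torus, take two opposite quarters of the circle. Since the $Q_i$ are bounded, $W(R)|I^\pm|$ is bounded above and below. So Section~\ref{tubes} applies with $\delta$ depending only on $g$.

Let $\hat Q_i$ be the union of $Q_i$ with the notches attached to it. The $\hat Q_i$ and the solid tori $U$ tile $\tilde M$. By \eqref{W}, the notches have bounded geometry in the coordinates $(\psi-a)/m$ and $y/m$. Hence the $\hat Q_i$ have finitely many models, with identifications that preserve these coordinates near the notches.

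\begin{claim}\label{level}
There is a $C^{1,1}$ function $v:\hat Q_i\to[i,i+1]$ without critical points that takes the value $i$ exactly on $\Sigma_i\cap\hat Q_i$ and $i+1$ exactly on $\Sigma_{i+1}\cap\hat Q_i$. It is constant on the bottom and on the top of each $U$, increasing towards $U$ at the bottom and away from $U$ at the top. Near the sides of $U$ it depends only on $\psi$.
\end{claim}
\begin{proof}
This is a topological statement, and we may straighten the notches by a $C^{1,1}$ diffeomorphism. Push the shared pieces of $\Sigma_i$ and $\Sigma_{i+1}$ apart, and close up the two cuts by disjoint invariant annuli in the solid tori $U$. The closed surfaces bound a product $Z\cong F\times[0,1]$ \cite{Waldhausen}. Each nonempty $U\cap Z$ is a circle times a rectangle. It suffices to find a product structure on $Z$ in which each of these is an annulus times an interval, with its sides vertical. After an isotopy near the sides, the height function then restricts to the required $v$.

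If $U\cap Z$ meets both boundary components of $Z$, its sides are essential annuli joining them. We call these the {\em spanning} annuli. They can be made vertical simultaneously \cite{Waldhausen}.

If $U\cap Z$ meets just one boundary component, then a regular neighborhood of their union is a collar of that component. In this collar $U\cap Z$ has the required form and the spanning annuli are vertical. We remove these collars from $Z$.

There remain the solid tori in the interior of $Z$. Their cores are unlinked in $\tilde M$ by Otal's theorem, and hence in $Z$, since $\tilde M\setminus Z$ is an outer collar. So one of them, $U$, is joined to the lower boundary of $Z$ by an annulus $A$ that misses the others. By Lemma~\ref{thick}(3), we can take $A$ to meet $U$ in a helix of its bottom. Distinct short geodesics are not homotopic, and $U$ misses the spanning annuli. So the lower boundary curve of $A$ can be isotoped off the solid tori that they bound. Then $A$ meets the spanning annuli only in circles that are trivial in both, and we remove these by innermost disk surgery on $A$. A regular neighborhood of the union of $A$, $U$ and the lower boundary is again a collar of the required kind. We remove it and repeat. When no interior solid tori are left, we make the spanning annuli vertical in what remains of $Z$.
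\end{proof}

Choose $v$ once in each model, and transfer it $\phi$-equivariantly to the $\hat Q_i$. The level sets of $v$, together with the shared pieces of the gap, have principal curvatures bounded by $C$. On each tube they cut off a continuous nondecreasing family of arcs $I_t$. We close them up with the annuli of Lemma~\ref{sweep}, holding the rest of the surface fixed during each pause. After reparametrization this gives a sweep $F_t$ of $\tilde M$ by surfaces isotopic to $F$, with $F_{t+1}=\phi F_t$ and
\begin{equation}\label{H}
|H|\le\tau/\pi+C .
\end{equation}

We turn to condition (A). The normal field $\nu$ descends to $M$. Let $M_1\subset M$ be the complement of the interiors of the solid tori $U$.

\begin{claim}\label{transversal}
For each $p\in M_1$ there is a closed 2-form $\omega_p$ on $M$ with $|\omega_p|\le C$ and $\omega_p(\nu^\perp)\ge0$ everywhere, and with $\omega_p(\nu^\perp)\ge1$ within a definite distance of $p$.
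\end{claim}
\begin{proof}
Collapsing the components of the level sets of the functions $v$ maps $M_1$ onto a finite connected directed graph. Weight each edge by $-\chi$ of the corresponding component. The weights are positive, since the annuli of $F_t$ in the tubes are essential and pairwise non-parallel. The level sets change only by the removal or addition of an annulus, so the weights entering and leaving each vertex have equal sums. It follows that any point of the graph can be reached from any other by an embedded directed path.

Take an arc through $p$ that is positively transverse to the sweep and has its ends in the interior of $M_1$. We let it dip slightly into $U$ near a notch, where the sweep is a foliation determined by the model. Close up the arc by lifting an embedded directed path to a positive transversal. This is possible because the collapsed surfaces are connected. The closed curve passes through each component of each $\hat Q_i$ a bounded number of times. The models are compact and finite in number, so these passages can be chosen uniformly transverse and of bounded length. The components have bounded diameter and definite volume, so a unit ball meets boundedly many of them. Hence the curve has bounded length in each unit ball.

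In a definite neighborhood of $M_1$, the surfaces of the sweep have bounded curvature and do not cross. So $\nu$ has a uniform modulus of continuity there. We can therefore smooth the curve to have bounded curvature while keeping it uniformly transverse. In Fermi coordinates with a parallel normal frame, take the closed form $k(|x|)\,dx_1\wedge dx_2$, where $k$ is a bump function supported in a small but definite radius. Push it forward to $M$, adding overlapping sheets. On each sheet its kernel is nearly parallel to the curve, so a bounded multiple of it serves as $\omega_p$.
\end{proof}

Let $\omega_0$ be the sum over the tubes of $M$ of the forms given by Lemma~\ref{form}. These have disjoint supports. For a fixed $t$, the part of the image of $F_t$ in $M_1$ is covered by boundedly many of the balls in Claim~\ref{transversal}, with centers $p_1,\dots,p_n$. On $M_1$ we have $|\omega_0|\le C$. So for a suitable constant $C'$, the closed form $\omega=\omega_0+C'\sum\omega_{p_k}$ satisfies $|\omega|\le\kappa\tau+C$ on $M$, and $\omega(\nu^\perp)\ge1$ almost everywhere in a neighborhood of the image of $F_t$. Since $\nu$ is continuous, regularization gives a smooth closed form satisfying both inequalities with an arbitrarily small error. By compactness, finitely many such forms serve for all $t$.

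Apply Lemma~\ref{smooth} with $\varepsilon$ sufficiently small. By \eqref{H} the fibers satisfy $|H|\le\tau/\pi+C+1$. For each fiber, a slight rescaling of one of the forms is a closed form $\omega$ that is at least the area form on that fiber and has $|\omega|\le\kappa\tau+C+1$. If $X$ is a subsurface of the fiber and $G$ is homologous to $X$ rel boundary, then
$$
\Area(X)\le\int_X\omega=\int_G\omega\le(\kappa\tau+C+1)\,\Area(G).
$$
This is condition (A), and the proof is complete.
\end{proof}

\section{Questions}

Our results leave the following undecided.
\begin{enumerate}
\item In a fixed genus, Theorem~\ref{main} determines $\lambda(M,F)$ up to a bounded error, but $\mu(M,F)$ only up to an error of order $\tau^{1/3}$. What is the second term?
\item By Theorem~\ref{genus}, $C_g$ grows at least linearly. What is its true growth? Are $\mu(M,F)$ and $\lambda(M,F)$ bounded independently of the genus when the injectivity radius is bounded below?
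\item Can a closed hyperbolic bundle with small $\tau$ have a minimal fibration? The additive constant in Theorem~\ref{main} keeps it from answering this question of \cite{Hass}.
\end{enumerate}

\end{document}
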